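\documentclass[prl,reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\newcommand{\IM}{{\rm Im}\,}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Structure constant of twist-2 light-ray operators\\
from the double-logarithmic to the BFKL regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the normalized structure constant of three twist-2 operators in
$\mathcal N=4$ SYM with independent spins $1+\omega_i$ close to one, at any $N_c$.
Besides the BFKL series in $g^2/\omega$, it contains a double-logarithmic series in
$g^2/\omega^2$, which we sum into error functions. This series removes the poles at
$\omega_1=\omega_2+\omega_3$ from the leading BFKL approximation and corrects the known
triple-Regge formula.
\end{abstract}

\maketitle

\section{Introduction}

The growth of gauge-theory amplitudes with energy is controlled by twist-2 operators
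continued to Lorentz spin close to one. In a conformal theory such as $\mathcal N=4$
SYM, these operators are characterized by anomalous dimensions and structure
constants. The anomalous dimensions have long been known from the BFKL equation
\cite{BFKL,Jar}. Much less is known about the structure constants.

Balitsky, Kazakov and Sobko (BKS) \cite{BKS,BKS2} sent the three
$\omega_i=j_i-1$ and the coupling $g^2=g_{YM}^2N_c/16\pi^2$ to zero at fixed
$g^2/\omega_i$, with two of the three light rays parallel. Boost invariance then forces
$\omega_1=\omega_2+\omega_3$, and the answer is the triple pomeron vertex \cite{Kor}.
They remarked that their calculation needs $g^2\gg\omega^2$ and does not join smoothly
onto ordinary perturbation theory. Balitsky \cite{Bal} later treated three independent
rays and spins. He found a function of the anomalous dimensions times the longitudinal
factor of the free theory, which has simple poles at the zeros of
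\begin{equation}
d_i=\omega_j+\omega_k-\omega_i ,\qquad \{i,j,k\}=\{1,2,3\}.
\end{equation}

In this note we derive one formula, Eq.~\eqref{final}, for three independent small
$\omega_i$ and all couplings from the free theory up to the BFKL regime. It covers the
region $g^2\sim\omega^2$, which neither calculation describes. The new observation is
that the poles of the free correlator come from regions where one operator receives a
large momentum transfer. Radiative corrections there form a series in $g^2/\omega^2$,
and in the BFKL regime this series switches the regions off. The longitudinal factor of
\cite{Bal} must then be replaced by a constant. The poles survive only at relative
order $g^2$, where they are the ones computed by BKS. We also evaluate the answer in
closed form whenever one $\omega_i$ is much larger than $g^2$.

We use three known results: the BFKL evolution of color dipoles, the multiplicative
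renormalization of twist-2 operators, and the Sudakov factor of exclusive two-gluon
amplitudes \cite{KMR,CF}. As in \cite{BKS,Bal}, we work at leading logarithmic accuracy
and separate momentum regions by power counting. We do not claim a mathematically
rigorous all-order proof of that separation.

\section{Light-ray operators and their free correlators}

For a null vector $n$, define
\begin{gather}
f^a_\mu(p)=\int dv\,e^{ipv}\,[-\infty,v]^{ab}F^b_{n\mu}(x+vn),\notag\\
\cS^\omega(x)=\int_0^\infty\frac{dp}{p}\,p^\omega f^a_\mu(-p)f^a_\mu(p)+\dots,
\label{op}
\end{gather}
where $\mu$ is transverse and $[\cdot,\cdot]$ is the adjoint gauge link. Up to a
constant, this is the operator of \cite{BKS0,BKS}. The dots are gluino and scalar terms,
which are subleading at small $\omega$. The dimension is $\Delta=3+\omega+\gamma$. The
most singular terms of $\gamma$ are powers of $g^2/\omega$, given by \cite{Jar}
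\begin{equation}
\omega=\aleph(\gamma)\equiv4g^2\big[2\psi(1)-\psi(1+\tfrac\gamma2)-\psi(-\tfrac\gamma2)\big].
\label{aleph}
\end{equation}
We take $\omega>16g^2\ln2$ and the root $-1<\gamma<0$, not too close to $-1$. For
$\omega\gg g^2$ it is $\gamma\simeq-8g^2/\omega$.

Let $n_1,n_2,n_3$ be independent future-directed null vectors and $e$ a unit vector
orthogonal to all of them. The operators sit at the points $x_ie$. Conformal symmetry
fixes the time-ordered correlators up to constants \cite{BKS2,Bal}:
\begin{gather}
\langle\cS^{\omega}\cS^{\omega'}\rangle=2\pi\delta\big(\IM(\omega-\omega')\big)\,
\frac{b\,(n_1n_2)^\omega}{|x_{12}|^{2\Delta-2}},\notag\\
\langle\cS^{\omega_1}\cS^{\omega_2}\cS^{\omega_3}\rangle
=B\prod_{i<j}\frac{(n_in_j)^{d_k/2}}{|x_{ij}|^{\Delta_i+\Delta_j-\Delta_k-1}} .
\end{gather}
The normalized structure constant is
\begin{equation}
C=B/\sqrt{b_1b_2b_3}.
\end{equation}
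Each exchanged gluon carries a factor $i$. These factors cancel in $C$ up to a
conventional sign, so we drop them and take $C>0$. All $|x_{ij}|$ are of the same order
$x$.

We need to relate the three transverse planes. The vector
$e_{ij}^\mu=\epsilon^{\mu\nu\rho\sigma}n_{i\nu}n_{j\rho}e_\sigma/(n_in_j)$ is a unit
vector orthogonal to $e$, $n_i$ and $n_j$. Modulo $n_i$ it can take only two values, so
by continuity it does not depend on $n_j$. We use $e$ and $e_{ij}$ as the real and
imaginary axes of a complex coordinate $z_i$ for operator $i$. Since $e_{ji}=-e_{ij}$,
a gluon exchanged between $i$ and $j$ depends on $z_i-\bar z_j$. Every propagator thus
contains a reflection.

In the free propagator of two $f$'s, the integrals over $v$ fix the components of the
gluon momentum along $n_i$ and $n_j$. In the plane orthogonal to both there remains
\begin{gather}
\int\!\frac{d^2k}{(2\pi)^2}\,e^{ik\cdot e\,x_{ij}}
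\frac{k_\mu k_\nu+\frac12m^2\delta_{\mu\nu}}{k^2+m^2}
=\frac{\delta_{\mu\nu}-2e_\mu e_\nu}{2\pi x_{ij}^2}\,\kappa ,\notag\\
\kappa=\tfrac u2K_2(\sqrt u),\quad u=m^2x_{ij}^2,\quad
m^2=\pm\frac{2p_ip_j}{(n_in_j)} .
\label{prop}
\end{gather}
Together with the reflection, the matrix $\delta_{\mu\nu}-2e_\mu e_\nu$ becomes minus
the unit matrix. The Mellin transform of $\kappa$ is
$4^s\Gamma(s)\Gamma(s+2)\simeq1/s$, and for $m^2<0$ it acquires a phase which tends to
one as $s\to0$. So at small $\omega$ we may replace $\kappa$ by $\theta(1-|u|)$.

Introduce
\begin{equation}
Q_i=p_i\sqrt{\frac{2(n_jn_k)}{(n_in_j)(n_in_k)}},\qquad y_i=-\ln(Q_ix).
\label{Q}
\end{equation}
Then $|m^2|=Q_iQ_j$, and each propagator gives $\theta(y_i+y_j)$. The two-point
function has two Wick contractions. The three-point function is a ring with eight.
Therefore
\begin{gather}
b=\frac{N_c^2-1}{\pi^2\omega},\qquad
B=\frac{2(N_c^2-1)}{\pi^3}\,\frac{R_0}{\omega_1\omega_2\omega_3},\notag\\
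R_0=\int\prod_i\omega_i\,dy_i\,e^{-\omega_iy_i}\prod_{i<j}\theta(y_i+y_j)
=\frac{4\omega_1\omega_2\omega_3}{d_1d_2d_3}.
\label{R0}
\end{gather}
This is the longitudinal factor that appears in \cite{Bal}.

At most one $y_i$ in \eqref{R0} can be negative. The domain thus splits into a
\emph{central} region, where all $y_i>0$, and three \emph{hard} regions, where
$y_i=-y<0$ and $y_j,y_k>y$. Their contributions are
\begin{equation}
R_0=1+\sum_i\omega_i\int_0^\infty dy\,e^{-d_iy}.
\label{split}
\end{equation}
All the poles come from the hard regions.

To see what these regions are, note that the gluon joining $i$ and $j$ has momentum
$(p_in_j\pm p_jn_i)/(n_in_j)+O(1/x)$. Modulo $n_i$, the momentum transferred by
operator $i$ is
\begin{equation}
q_i=p_i\left[\frac{n_j}{(n_in_j)}-\frac{n_k}{(n_in_k)}\right]+O(1/x).
\end{equation}
The first term is spacelike, with length $Q_i$. So the scale of vertex $i$ is
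\begin{equation}
\mathcal Q_i=\max(Q_i,1/x).
\end{equation}
In hard region $i$, a fast gluon moving along $n_j$ is turned into a fast gluon moving
along $n_k$, with $Q_i\gg1/x$. The third gluon of the ring screens its color. The other
two vertices keep the scale $1/x$.

The integral \eqref{R0} also omits the \emph{collinear} sectors $y_j+y_k<0$, which are
reached as $n_j\to n_k$ at fixed $p$'s. No gluon can pass between $j$ and $k$ there, so
the ring is absent. The first connected graphs have four exchanged gluons and cost a
factor $g^2$. Boost invariance in such a sector gives a pole at $d_i=0$. The sector
converges for $d_i<0$ and is defined elsewhere by analytic continuation. This is the
contribution computed by BKS, and it has relative size $g^2\omega_i/d_i$. For example,
at $\omega_1=\omega_2+\omega_3$ their weak-coupling formula for the residue reduces to
a constant times $g^2\omega_1(\omega_1\omega_2\omega_3)^{-1/2}$. We neglect these
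sectors, assuming $|d_i|\gg g^2\omega_i$.

\section{Hard vertices and Sudakov suppression}

We now add loops to the ring, first for $\omega_i\gg g^2$. A term $g^2/\omega^2$
requires a loop that is logarithmic both in rapidity and in its transverse momentum
$\ell$.

Gluons with $\ell\ll1/x$ do not resolve the color-neutral system and decouple. Gluons
with $\ell\sim1/x$ give only a rapidity logarithm. They form a series in $g^2y$, which
is negligible here and is summed in the next section. Gluons with $\ell\gg1/x$ cannot
span the distance between two operators. They dress each vertex separately and turn it
into the two-gluon form factor of $\cS^{\omega_i}$, with infrared cutoff $1/x$.

Let $p_i$ now denote the momentum $n_i\cdot k$ of the ring gluons at vertex $i$.
Homogeneity in $n_i$ keeps the factor $p_i^{\omega_i}$ exact. The corrections to it
come from three ranges of $\ell$.

(i) Loops with $\mathcal Q_i\ll\ell\ll\mu$, where $\mu$ is the normalization point,
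renormalize the operator. They sum to $(\mathcal Q_i/\mu)^{\gamma_i}$.

(ii) Loops with $\ell\sim\mathcal Q_i$ have at most one logarithm each. They give a
factor $1+O(g^2/\omega_i)$.

(iii) The range $1/x\ll\ell\ll Q_i$ exists only in hard region $i$. The operator is a
color singlet of transverse size at most $1/Q_i$, so these gluons do not couple to it.
They see two adjoint charges that move along $n_j$ and $n_k$ and meet at a cusp. The
eikonal exchange of one gluon of rapidity $\eta$ gives
\begin{equation}
-2g^2\int_{1/x^2}^{Q_i^2}\frac{d\ell^2}{\ell^2}
\int_{-\ln(Q_i/\ell)}^{\ln(Q_i/\ell)}d\eta=-g^2\ln^2(Q_i^2x^2),
\label{sud}
\end{equation}
and this exponentiates \cite{Sud}. No real emission compensates it, because an emitted
gluon with $\ell\gg1/x$ cannot be absorbed by the other operators.

The configuration in (iii) is known from central exclusive production, where two gluons
meet at a singlet vertex of virtuality $Q^2$ and a third gluon of transverse momentum
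$k_\perp$ screens them. Khoze, Martin and Ryskin \cite{KMR} found that this amplitude is
multiplied by $\exp[-g^2\ln^2(Q^2/k_\perp^2)]$ at double-logarithmic accuracy. Coughlin
and Forshaw \cite{CF} rederived the factor to all orders, including the cancellation at
$\ell<k_\perp$, and confirmed it by a one-loop calculation. It agrees with \eqref{sud}
for $k_\perp\sim1/x$. Their $Q^2$ is timelike, which changes only single logarithms.

Each vertex of the ring is therefore multiplied by
\begin{equation}
V_i=(\mu x)^{-\gamma_i}\times
\begin{cases}1,&y_i>0,\\ e^{-\gamma_iy_i-4g^2y_i^2},&y_i<0.\end{cases}
\label{V}
\end{equation}
The two-point function has no hard region, since its two gluon momenta differ by
$O(1/x)$. It acquires only the factors $(\mu x)^{-\gamma}$, which cancel in $C$.
Inserting \eqref{V} into \eqref{R0}, we replace \eqref{split} by
\begin{gather}
R=1+\sum_i\omega_i\int_0^\infty dy\,e^{-a_iy-4g^2y^2}\notag\\
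=1+\frac{\sqrt\pi}{4g}\sum_i\omega_i\,
\exp\!\Big(\frac{a_i^2}{16g^2}\Big)\,{\rm erfc}\Big(\frac{a_i}{4g}\Big),
\label{R}\\
a_i=d_i-\gamma_i=\omega_j+\omega_k-(\Delta_i-3).\notag
\end{gather}
For $\omega_i\gg g^2$ the structure constant is thus
\begin{equation}
C=\frac{2R}{\sqrt{(N_c^2-1)\,\omega_1\omega_2\omega_3}} .
\label{DL}
\end{equation}

\section{Decomposition over dipoles and BFKL evolution}

When $\gamma_i$ is of order one, the factor $e^{\gamma_iy}$ from (i) cuts off hard
region $i$ at $y\sim1$. That region is then a relative $O(\omega_i)$ correction,
whatever the value of the factor in (ii). In the central region we must now sum the
loops with $\ell\sim1/x$. The method, three BFKL evolutions ending on a ring of gluon
exchanges, is that of \cite{Bal}. The difference lies in where the evolutions end.

We regularize each operator by a Wilson frame of width $w$ and replace the frame by a
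color dipole \cite{BKS0}. Its rapidity $Y$ is defined by \eqref{Q}, with the momentum
$p$ of \eqref{op}. For $Y>0$ the fields of the other two operators form a shock wave,
and the dipole obeys the BFKL equation \cite{Bal}. The evolution must stop at
$Y\simeq0$. Beyond that point a gluon with $\ell\sim1/x$ is no longer collinear to
$n_i$, and we enter the hard region. Three dipoles at $Y\simeq0$ have no large
logarithms, so their correlator can be taken at lowest order.

At that order a dipole is proportional to $(\phi^a(z)-\phi^a(z'))^2$, where $\phi^a$ is
the integral of $n\cdot A^a$ along the ray. For each color,
\begin{equation}
\langle\phi_i(z)\phi_j(z')\rangle=-\frac1{4\pi}\ln|z-\bar z'|^2 .
\end{equation}
The eigenoperators of the evolution are \cite{Lip}
\begin{gather}
\Phi_h(x)=\int d\mu_h\,\big(\phi(z)-\phi(z')\big)^2,\notag\\
d\mu_h=c(h)\frac{d^2z\,d^2z'}{|z-z'|^4}
\left(\frac{|z-z'|^2}{|z-x|^2|z'-x|^2}\right)^h,
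\end{gather}
with eigenvalue $\aleph$ at $h=1+\gamma/2$. We choose
\begin{equation}
c(h)=\frac{(1-h)^2\,\Gamma(1+h)}{\pi^2\,\Gamma(2-h)} .
\end{equation}
This cancels the double pole of the integral at $h=1$ and gives
$\Phi_1=(\nabla\phi)^2$.

By completeness, a narrow dipole averaged over its orientation is
\begin{equation}
\mathbf U^Y\simeq\int\frac{dh}{2\pi i}\,A(h)\,|w|^{2h}e^{\aleph Y}\Phi_h(x).
\label{dip}
\end{equation}
The contour runs just to the right of ${\rm Re}\,h=1/2$, and $A(h)$ will drop out. The
integral $\int_0^\infty dYe^{-\omega Y}$ produces $1/(\omega-\aleph)$. For $w\to0$ we
close the contour to the right and pick up the pole \eqref{aleph}. Removing the factor
$|w|^{2h}$, we get
\begin{equation}
\cS^\omega\to\frac{A(h)}{d\aleph/dh}\,\Phi_h .
\label{StoPhi}
\end{equation}

To normalize, send the operator to infinity. Fourier transformation, with
$\int d^2r\,|r|^{2a-2}e^{ikr}=\pi4^a|k|^{-2a}\Gamma(a)/\Gamma(1-a)$, gives
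\begin{gather}
\Phi_h(\infty)=\int d^2z\,\nabla\phi\cdot\nabla(M_h\phi),\notag\\
M_h=\frac{2\cdot4^{h-1}(1-h)\Gamma(h)\Gamma(1+h)}{\pi\,\Gamma^2(2-h)}\,(-\nabla^2)^{-h},
\notag\\
M_h\ln|z|^2=\pi\lambda|z|^{2h},\qquad
\lambda=\frac{\Gamma(h)}{2\pi^2h\,\Gamma(2-h)},
\label{M}
\end{gather}
where additive constants are dropped. Hence
$\langle\Phi_h(\infty)(\phi(z)-\phi(z'))^2\rangle=\lambda|z-z'|^{2h}$ for one color. We
will also use the complex beta integral (see e.g.\ \cite{DS})
\begin{multline}
\int d^2z\,z^{a-1}\bar z^{\bar a-1}(1-z)^{b-1}(1-\bar z)^{\bar b-1}\\
=\frac{\pi\,\Gamma(a)\Gamma(b)\Gamma(1-\bar a-\bar b)}
{\Gamma(1-\bar a)\Gamma(1-\bar b)\Gamma(a+b)} .
\label{beta}
\end{multline}
In $\langle\Phi_h(\infty)\Phi_{h'}(0)\rangle=\lambda\int d\mu_{h'}|z-z'|^{2h}$ put
$z'=sz$. The $z$ integral is $2\pi^2\delta(\IM(h-h'))$. The $s$ integral is
\eqref{beta} with $a=\bar a=1-h$ and $b=\bar b=2h-1$. The result is
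\begin{gather}
\langle\Phi_h(\infty)\Phi_{h'}(0)\rangle=2\pi\delta\big(\IM(h-h')\big)\,\rho,\notag\\
\rho=\frac{\Gamma(2h-1)}{2\pi^2\,\Gamma(2-2h)} .
\end{gather}
Now insert \eqref{dip} for both operators and integrate over $Y_1+Y_2>0$. The boost
volume gives the delta function of $\omega$, and a single factor $1/(\omega-\aleph)$
remains. Thus
\begin{equation}
b=(N_c^2-1)\,\frac{A^2\rho}{d\aleph/dh} .
\label{b}
\end{equation}

For three operators, Wick's theorem gives
\begin{gather}
\langle\Phi_{h_1}\Phi_{h_2}\Phi_{h_3}\rangle=-\frac{2(N_c^2-1)}{\pi^3}\,
\frac{T(\gamma_1,\gamma_2,\gamma_3)}{\prod_{i<j}|x_{ij}|^{2(h_i+h_j-h_k)}},\notag\\
\frac{T}{\prod_{i<j}|x_{ij}|^{2(h_i+h_j-h_k)}}
=\frac1{16}\int\prod_id\mu_{h_i}\,L_{12}L_{23}L_{31},\notag\\
L_{ij}=\ln\frac{|z_i-\bar z_j|^2|z_i'-\bar z_j'|^2}{|z_i-\bar z_j'|^2|z_i'-\bar z_j|^2}.
\label{T}
\end{gather}
The dependence on $x_i$ follows from invariance under real M\"obius maps, and $T$ is
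symmetric. The integral converges for $1/2<h_i<1$. Indeed, a shrinking dipole requires
$h_i>0$, and points approaching their own $x_i$ require $h_i<1$. A collapse of all
points on the real axis requires $\sum h_i>1/2$, and their collapse at $x_k$ requires
$h_i+h_j>h_k$. A fourfold Mellin--Barnes representation for the transverse ring was
given in \cite{Bal}. Equations \eqref{StoPhi}, \eqref{b} and \eqref{T} give the central
contribution to $C$.

It remains to restore the hard regions when only some $\gamma$'s are small. Region $i$
matters only if $|\gamma_i|\ll1$. By \eqref{R} it is then dominated by
$y\lesssim\max(1/g,\omega_i/g^2)$. Hence $g^2y\ll1$, and single logarithms in the
rapidity interval of length $y$ are negligible. Operators $j$ and $k$ evolve only down
to $Y=y$, and each gives
\begin{equation}
\int_y^\infty dY\,e^{-\omega Y+\aleph(Y-y)}=\frac{e^{-\omega y}}{\omega-\aleph}.
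\end{equation}
This is the central result times the same factor $e^{-\omega y}$ as in \eqref{split}.
The transverse factor is the ring with a pointlike vertex $i$, that is, $T$ at
$\gamma_i=0$. So the two resummations multiply, and we arrive at
\begin{multline}
C=\frac{2\,R\;T(\gamma_1,\gamma_2,\gamma_3)}{\sqrt{N_c^2-1}}\\
\times\prod_{i=1}^3
\left[\frac{\Gamma(1-\gamma_i)}{-\gamma_i\,\aleph'(\gamma_i)\,\Gamma(1+\gamma_i)}\right]^{1/2},
\label{final}
\end{multline}
with $R$ from \eqref{R} and $T$ from \eqref{T}. The neglected terms have relative order
$\max\omega_i$ and $g^2\omega_i/d_i$.

The ring can be evaluated when $\gamma_3\to0$. Put $(x_1,x_2,x_3)=(\infty,0,1)$. The
two components of $\nabla\phi(x_3)$ source the real and imaginary parts of
$v=1/(2\pi(z-1))$, and the reflection gives these parts opposite signs. The correlator
for one color is therefore
$8\,{\rm Re}\int\nabla(M^{(1)}v)\cdot\nabla(M^{(2)}v)$, where $M^{(i)}$ is \eqref{M}
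mapped to $x_i$. Differentiating the last line of \eqref{M}, and using $z\to1/z$ for
$x_2=0$, we find
\begin{gather}
M^{(i)}v=\frac{\Gamma(h_i)\,u_i}{4\pi^2\Gamma(2-h_i)},\notag\\
u_1=\frac{|z-1|^{2h_1}}{z-1},\qquad
u_2=\frac{|z-1|^{2h_2}}{|z|^{2h_2}}\,\frac{z}{z-1}.
\end{gather}
Let $H=h_1+h_2$. Integration by parts gives $-4h_1(h_1-1)$ times \eqref{beta} with
$(a,\bar a,b,\bar b)=(2-h_2,1-h_2,H-2,H)$, so
\begin{equation}
\int d^2z\,\nabla u_1\cdot\nabla u_2
=-4\pi\frac{\Gamma(2-h_1)\Gamma(2-h_2)\,\Gamma(H)}{\Gamma(h_1)\Gamma(h_2)\,\Gamma(3-H)} .
\end{equation}
Comparison with \eqref{T} yields
\begin{equation}
T(\gamma_1,\gamma_2,0)=\frac{\Gamma\big(2+\frac{\gamma_1+\gamma_2}2\big)}
{\Gamma\big(1-\frac{\gamma_1+\gamma_2}2\big)} .
\label{Tclosed}
\end{equation}
For $\omega_3\gg g^2$, Eq.~\eqref{final} thus contains only Gamma functions, their
derivatives and error functions. In particular $T(0,0,0)=1$. Since
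$-\gamma\aleph'\to\omega$ as $\gamma\to0$, Eq.~\eqref{final} reproduces \eqref{DL},
including the normalization, which was obtained there without dipoles.

Let us list the limits of the longitudinal factor. In the BFKL regime
$a_i\simeq-\gamma_i$ is of order one, and
\begin{equation}
R=1+O(\omega)
\label{R1}
\end{equation}
instead of $R_0$. For three equal spins, $R$ falls from $4$ at $g\ll\omega$ to $1$ at
$g\gg\omega$.

For $d_i>0$ we may expand \eqref{R} in the coupling, using $\gamma_i=-8g^2/\omega_i$.
This gives the most singular term at every loop order:
\begin{multline}
R\sim R_0+\sum_i\frac{\omega_i}{d_i}\sum_{n\ge1}
\Big(\!-\frac{8g^2}{\omega_id_i}\Big)^n\\
\times\sum_{m=0}^n\frac{(n+m)!}{m!\,(n-m)!}\Big(\frac{\omega_i}{2d_i}\Big)^m .
\label{series}
\end{multline}
At one loop,
\begin{equation}
R=\frac{4\omega_1\omega_2\omega_3}{d_1d_2d_3}
-8g^2\sum_i\frac{\omega_j+\omega_k}{d_i^3}+\dots
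\label{oneloop}
\end{equation}
The $n$-loop term has a pole of order $2n+1$ at $d_i=0$, and the series is only
asymptotic. The resummed function has no pole at all. For $g\ll\omega_i$, the hard term
at $d_i=0$ equals $\sqrt\pi\,\omega_i/4g$. For $-a_i\gg g$ it grows as
$(\sqrt\pi\,\omega_i/2g)\exp(a_i^2/16g^2)$. In that range the free integral
\eqref{split} diverges, and its analytic continuation does not approximate the
interacting correlator.

\section{Discussion}

Equation \eqref{final} connects the free theory, the double-logarithmic regime and the
BFKL regime for three independent spins. It explains why the limits $g\to0$ and
$\omega\to0$ do not commute: the crossover takes place at $g^2\sim\omega^2$ and is
described by \eqref{R}. Only gluons enter and the color factors are exact. The result
therefore holds at any $N_c$, and also in QCD with the coupling frozen.

In the BFKL regime we disagree with \cite{Bal}. The factor $R_0$ found there is what one
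obtains by giving the hard regions their free weight. That weight is not consistent
with the renormalization group. The vertex in a hard region must scale as
$(Q/\mu)^{\gamma}$, and this alone leads to \eqref{R1}, even without the Sudakov factor.
The free poles are also unrelated to boost invariance at $n_j\to n_k$. They come from
$y_j+y_k\to+\infty$, whereas that limit corresponds to $y_j+y_k\to-\infty$. At finite
coupling only the collinear sectors produce a pole at $d_i=0$. This is why the residue
computed by BKS is smaller by $g^2$ than a pole of $R_0$ would imply.

We have left $T$ as a convergent integral for three generic $\gamma_i$. We have also not
checked \eqref{oneloop} against a complete one-loop calculation of the correlator. Its
triple poles would be the simplest independent test. Sudakov logarithms are known to
control three-spin structure constants at large spin \cite{BGHV}, and
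Eq.~\eqref{series} shows their counterpart near spin one. It would be interesting to
reproduce this series from the hexagon approach \cite{BKV}.

\end{document}
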